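\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\title{Maximal Linked Families and Equilateral Sets in $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mercourakis and Vassiliadis on
uncountable 2-equilateral sets in the unit ball of $C(K)$. One application of
Zorn's Lemma replaces separated transfinite sequences, Arhangel'skii's theorem
and independent families of measurable sets. The same proof gives such a set
whenever the space of Radon probability measures on $K$ is not first countable.
\end{abstract}

\section*{Introduction}

Let $\lambda>0$. A subset of a normed space is called $\lambda$-equilateral if
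any two of its points are at distance exactly $\lambda$, and
$\lambda$-separated if any two are at distance at least $\lambda$.

Mercourakis and Vassiliadis (\cite{MV}, Theorem 2) found five conditions on a
compact space $K$, each of which produces an uncountable 2-equilateral set in
the unit ball of $C(K)$. Several cases were obtained independently by Kania and
Kochanek (\cite{KK}, Propositions 4.3--4.5); for larger cardinals see
\cite{CKV}. Whether nonmetrizability of $K$ alone suffices is undecidable in
ZFC, see \cite{K}.

In \cite{MV} the first condition is immediate, and the other four are handled
with three tools:
\begin{itemize}
\item the description of hereditarily Lindel\"of and hereditarily separable
spaces by right and left separated $\omega_1$-sequences;
\item Arhangel'skii's bound on the cardinality of first countable compact spaces;
\item an uncountable stochastically independent family of sets, which one
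normally gets by applying Maharam's theorem to a homogeneous part of a measure
of uncountable type.
\end{itemize}
The proof below uses none of them. It needs only Zorn's Lemma, Urysohn's Lemma
and the regularity of Radon measures.

There are two sections. The first recalls how equilateral sets correspond to
linked families of closed pairs (Theorem 1); the argument is that of \cite{MV},
shortened. The second contains the new proof of the main theorem (Theorem 2).
Rather than construct a linked family, we take a maximal one among pairs of a
prescribed kind (Lemma 1). If it is countable, it supplies a countable
subcover, a countable dense set or a countable dense subset of a measure
algebra, according to the pairs prescribed. We end with a sharper form of the
condition on measures (Corollary 1). The separate results of \cite{MV} on
maximal equilateral sets are not considered here.

Throughout, $K$ is a compact Hausdorff space and $C(K)$ carries real scalars
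and the supremum norm. We write $P(K)$ for the weak$^*$ compact space of Radon
probability measures on $K$. A measure $\mu\in P(K)$ has countable type if
$L_1(\mu)$ is separable, and uncountable type otherwise.

\section*{Linked families and separated sets in the unit ball of $C(K)$}

We begin with the combinatorial notion of \cite{MV} and its translation into
the geometry of $C(K)$.

\begin{defn}
A \underline{closed pair} of $K$ is an ordered pair $(A,B)$ of disjoint closed
subsets of $K$. Two closed pairs $(A,B)$ and $(A',B')$ \underline{cross} if
$A\cap B'\neq\emptyset$ or $A'\cap B\neq\emptyset$. A family of closed pairs is
\underline{linked} if any two distinct members cross.
\end{defn}

No pair crosses itself. A linked family has at most one member with
$A=\emptyset$ and at most one with $B=\emptyset$. The further requirement
$A\cup B\neq\emptyset$ made in \cite{MV} holds automatically in a linked family
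with more than one member.

\begin{theo}[\cite{MV}, Theorem 1]
For an infinite cardinal $\alpha$, if one of the following objects exists with
cardinality $\alpha$, then so do all the others:
\begin{enumerate}
\item[(1)] a $\lambda$-equilateral subset of the unit ball of $C(K)$, for some
$\lambda>1$;
\item[(2a)] a 2-equilateral set of norm one functions in $C(K)$;
\item[(2b)] a 1-equilateral set of nonnegative norm one functions in $C(K)$;
\item[(3)] a $(1+\varepsilon)$-separated subset of the unit ball of $C(K)$, for
some $\varepsilon>0$;
\item[(4)] a linked family of closed pairs of $K$.
\end{enumerate}
In (4) both sets of each pair may be taken nonempty.
\end{theo}

\begin{proof}
The implications (2a) $\Rightarrow$ (1) $\Rightarrow$ (3) are trivial, and the
map $f\mapsto 2f-1$ gives (2b) $\Rightarrow$ (1).

(3) $\Rightarrow$ (4) Assign to each $f$ in the separated set the closed pair
$(\{f\ge\varepsilon\},\{f\le-\varepsilon\})$. If $f\neq g$, then, after
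possibly interchanging them, $f(t)-g(t)\ge 1+\varepsilon$ for some $t\in K$. As
$|f|,|g|\le1$, we get $f(t)\ge\varepsilon$ and $g(t)\le-\varepsilon$. So the
two pairs cross, and in particular they are distinct.

(4) $\Rightarrow$ (2a), (2b) Discard the at most two pairs in which one of the
sets is empty. For each remaining $(A,B)$, Urysohn's Lemma gives a continuous
$f:K\to[-1,1]$ equal to $1$ on $A$ and to $-1$ on $B$. Crossing pairs give
functions at distance $2$. Hence the functions $f$ satisfy (2a), and the
functions $(1+f)/2$ satisfy (2b).
\end{proof}

\section*{Maximal linked families and uncountable equilateral sets}

We now examine the spaces all of whose linked families are countable. The
following lemma is the only tool required.

\begin{lemm}
Suppose that every linked family of closed pairs of $K$ is countable. Let
$\mathcal P$ be any set of pairs $(F,U)$ with $F$ closed, $U$ open and
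$F\subseteq U\subseteq K$. Then there is a countable
$\mathcal Q\subseteq\mathcal P$ such that for every $(F,U)\in\mathcal P$ some
$(F',U')\in\mathcal Q$ satisfies
\[
F\subseteq U'\qquad\text{and}\qquad F'\subseteq U. \tag{$*$}
\]
\end{lemm}

\begin{proof}
Identify $(F,U)$ with the closed pair $(F,K\setminus U)$. Then $(*)$ says
exactly that the two pairs do not cross. By Zorn's Lemma $\mathcal P$ has a
maximal linked subfamily $\mathcal Q$, and $\mathcal Q$ is countable by
hypothesis. A member of $\mathcal Q$ does not cross itself, and by maximality a
member of $\mathcal P\setminus\mathcal Q$ fails to cross some member of
$\mathcal Q$.
\end{proof}

\begin{theo}[\cite{MV}, Theorem 2]
Each of the conditions below implies that $K$ has an uncountable linked family
of closed pairs, and therefore that the unit sphere of $C(K)$ contains an
uncountable 2-equilateral set.
\begin{enumerate}
\item[(1)] Some closed subspace $\Omega$ of $K$ has uncountably many clopen
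subsets (as happens when $\Omega$ is totally disconnected and not metrizable).
\item[(2)] Some subspace of $K$ is not Lindel\"of.
\item[(3)] Some subspace of $K$ is not separable.
\item[(4)] $|K|>2^\omega$.
\item[(5)] Some $\mu\in P(K)$ has uncountable type.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that every linked family of closed pairs of $K$ is countable. We show
that all five conditions fail. The assertion about $C(K)$ then follows from
Theorem 1.

(1) As in \cite{MV}, the pairs $(V,\Omega\setminus V)$ with $V$ clopen in
$\Omega$ form a linked family. So there are only countably many such $V$.

(2) and (3) Let $Y\subseteq K$, and let $\mathcal U$ be a cover of $Y$ by open
subsets of $K$. Apply Lemma 1 to all pairs $(\{y\},U)$ such that $y\in Y\cap U$
and $U$ is an open subset of some member of $\mathcal U$. We obtain countably
many of them, $(\{y_n\},U_n)$, such that for each pair $(\{y\},U)$ of this kind
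there is an $n$ with
\[
y\in U_n\qquad\text{and}\qquad y_n\in U.
\]
By the first relation the sets $U_n$ cover $Y$, so $\mathcal U$ has a countable
subcover. By the second the points $y_n$ are dense in $Y$, since the admissible
sets $U$ form a neighbourhood base at each $y\in Y$.

(4) By the previous step, $K$ has a countable dense set $D$ and
$K\setminus\{x\}$ is Lindel\"of for each $x\in K$. As $K$ is Hausdorff,
$K\setminus\{x\}$ is therefore covered by a sequence of open sets $V_n$ whose
closures miss $x$. Since $\overline{V_n\cap D}=\overline{V_n}$, we have
\[
K\setminus\{x\}=\bigcup_n\overline{V_n\cap D}.
\]
Thus $x$ is determined by a sequence of subsets of $D$, and
$|K|\le(2^\omega)^\omega=2^\omega$.

(5) Let $\mu\in P(K)$. For each $n\ge1$ apply Lemma 1 to all pairs $(F,U)$ with
$\mu(U\setminus F)<1/n$, and call the resulting countable set $\mathcal Q_n$.
Given a Borel set $E$, regularity provides such a pair with
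$F\subseteq E\subseteq U$. Take $(F',U')\in\mathcal Q_n$ satisfying $(*)$. Both
$E$ and $F'$ lie between $F\cap F'$ and $U$, and $F\subseteq U'$, so
\[
\mu(E\,\triangle\,F')\le\mu(U\setminus F)+\mu(F\setminus F')
\le\mu(U\setminus F)+\mu(U'\setminus F')<\frac2n .
\]
Hence the countably many closed sets $F'$ occurring in $\bigcup_n\mathcal Q_n$
approximate every Borel set in measure. Their indicator functions span a dense
subspace of $L_1(\mu)$, so $\mu$ has countable type.
\end{proof}

The last step proves more than was asked. Recall that $\mu\in P(K)$ is
\underline{strongly countably determined} if there is a countable family
$\mathcal Z$ of closed $G_\delta$ sets such that
$\mu(U)=\sup\{\mu(Z):Z\in\mathcal Z,\ Z\subseteq U\}$ for every open set $U$.

\begin{cor}
If the unit ball of $C(K)$ contains no uncountable 2-equilateral set, then
every $\mu\in P(K)$ is strongly countably determined and $P(K)$ is first
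countable.
\end{cor}

\begin{proof}
By Theorem 1 all linked families are countable, so the preceding proof applies.
Let $\mathcal Z$ consist of the sets $F'$ of step (5). If $E$ is open we may
take $U=E$ in that step, and then $F'\subseteq E$ and $\mu(E\setminus F')<2/n$.
Open subsets of $K$ are Lindel\"of and hence $F_\sigma$, so the members of
$\mathcal Z$ are $G_\delta$ sets. This proves the first assertion.

The second follows by an argument of Pol \cite{P}. For each $Z\in\mathcal Z$
choose a bounded sequence in $C(K)$ converging pointwise to the indicator of
$Z$. Suppose that $\nu\in P(K)$ agrees with $\mu$ on these countably many
functions. Then $\nu=\mu$ on $\mathcal Z$, so $\nu\ge\mu$ on open sets and, by
regularity, on all Borel sets. Both are probability measures, so $\nu=\mu$.
Thus $\mu$ is a $G_\delta$ point of the compact space $P(K)$, and it has a
countable neighbourhood base.
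\end{proof}

\noindent\textbf{Remarks 1} (1) Let $\kappa$ be an infinite cardinal. The
proofs of Lemma 1 and Theorem 2 remain valid when ``countable'' is read as ``of
cardinality at most $\kappa$'' and $2^\omega$ is replaced by $2^\kappa$. For
example, if $L_1(\mu)$ has density greater than $\kappa$ for some
$\mu\in P(K)$, then the unit sphere of $C(K)$ contains a 2-equilateral set of
cardinality $\kappa^+$.

(2) Several ingredients have earlier sources. Koszmider \cite{K} observed that
linked families are antichains in a natural partial order, and Lemma 1 is a
form of the familiar fact that maximal antichains are predense. Maximal
separated sets of functions are used in \cite{KK} and \cite{CKV}. Linked
families of pairs $(\{y\},K\setminus U)$ correspond to Tkachenko's weakly
separated subspaces, a connection noted in \cite{MV}. The count in step (4) is
a classical one from the theory of cardinal functions, see \cite{H}.
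Approximating a measurable set and its complement by compact sets is also a
step in \cite{MV}. The contribution of this note is to derive (2)--(5) from the
single Lemma 1, and in particular to show that (5) requires no independence.

\begin{thebibliography}{CKV}

\bibitem[CKV]{CKV} M. C\'uth, O. Kurka and B. Vejnar, \emph{Large separated
sets of unit vectors in Banach spaces of continuous functions}, Colloq. Math.
157 (2019); arXiv:1712.00478.

\bibitem[H]{H} R. Hodel, \emph{Cardinal functions I}, in: Handbook of
Set-Theoretic Topology, North-Holland, 1984, 1--61.

\bibitem[KK]{KK} T. Kania and T. Kochanek, \emph{Uncountable sets of unit
vectors that are separated by more than 1}, Studia Math. 232 (2016);
arXiv:1503.08166.

\bibitem[K]{K} P. Koszmider, \emph{Uncountable equilateral sets in Banach
spaces of the form $C(K)$}, Israel J. Math. 224 (2018); arXiv:1503.06356.

\bibitem[MV]{MV} S. K. Mercourakis and G. Vassiliadis, \emph{Equilateral sets
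in Banach spaces of the form $C(K)$}, Studia Math. 231 (2015), 241--255;
arXiv:1501.06381. Theorems 1 and 2 of the preprint are Theorems 2.6 and 2.9 of
the journal version.

\bibitem[P]{P} R. Pol, \emph{Note on the spaces $P(S)$ of regular probability
measures whose topology is determined by countable subsets}, Pacific J. Math.
100 (1982), 185--201.

\end{thebibliography}

\end{document}
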